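\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks]{hyperref}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\QQuot}{\mathcal{Q}\mathrm{uot}}
\newcommand{\sHom}{\mathcal{H}om}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\val}{val}

\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
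\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[equation]{Remark}
\newtheorem{ques}[equation]{Question}
\newtheorem{defi}[equation]{Definition}
\numberwithin{equation}{subsection}

\begin{document}

\title[The optimal range for the Quot-scheme atlas]{The optimal range of characteristics for the Quot-scheme atlas of Frobenius-destabilized vector bundles over curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider a smooth projective curve of genus $g\geq 2$ in characteristic $p$. Joshi and Pauly showed that for $p>r(r-1)(r-2)(g-1)$ the stable Frobenius-destabilized bundles of rank $r$ are subsheaves of Frobenius direct images, and they deduced an atlas by Quot-schemes for the locus of such bundles of degree zero. We determine, for every rank, degree and genus, exactly the primes for which their theorem is true. In degree zero it holds if and only if $p>(r-1)((r-2)(g-1)-1)$ or $(p,g,r)=(2,2,4)$. Outside the range of validity the Quot-schemes contain unstable bundles on every curve, and they miss some stable Frobenius-destabilized bundle on a general curve. The missing bundles are constructed over a smoothing of a nodal curve, by means of a non-archimedean criterion for semistability.
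\end{abstract}

\maketitle

\section{Introduction}

\subsection{The statement of the results}
Fix an algebraically closed field $k$ of characteristic $p>0$ and a smooth projective curve $X$ over $k$ whose genus $g$ is at least $2$. We write $F:X\to X'$ for the relative Frobenius morphism. A semistable bundle $V$ over $X'$ is \emph{Frobenius-destabilized} if $F^*V$ is not semistable. In that case $F^*V$ has a stable quotient $Q$ of smaller slope, and adjunction gives a non-zero map $V\to F_*Q$. Since the work of Joshi, Ramanan, Xia and Yu \cite{JRXY} and of Lange and Pauly \cite{LP}, such bundles have been studied as subsheaves of direct images. For a rank $r\geq 2$, a degree $d$ and the slope $\mu=d/r$, this approach rests on two statements.

\begin{itemize}
\item[(E)] Each stable Frobenius-destabilized bundle of rank $r$ and degree $d$ embeds in $F_*Q$ for some stable bundle $Q$ with $\rk Q<r$ and $\mu(Q)<p\mu$.
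\item[(S)] If $Q$ is semistable with $\rk Q<r$ and $\mu(Q)<p\mu$, then all subsheaves of $F_*Q$ of rank $r$ and degree $d$ are semistable and Frobenius-destabilized.
\end{itemize}

Joshi and Pauly \cite[Theorem 1.1.3]{JP} proved both statements for
$$p>C(r,g)=r(r-1)(r-2)(g-1),$$
and the same hypothesis is used in their later paper \cite{JP2}. For smaller primes we know only of special cases. For instance, L.~Li \cite{Li} treats $(p,g,r)=(3,2,3)$ with $Q$ a line bundle, and the maximally destabilized bundles of rank $p$ are direct images of line bundles (see \cite{Zha}). This leaves open how far the bound can be lowered, and whether (E) needs any bound at all. We answer both questions.

Let $\ell$ be the largest integer strictly smaller than $p\mu$. For $w\geq 1$ let $e_w$ be the smallest integer strictly larger than $w\mu$, and put
$$h_w=p\,e_w-w\,\ell .$$
We call $(p,g,r,d)$ \emph{admissible} if
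$$h_w>w(w-1)(g-1)\qquad\text{for all } 1\leq w\leq r-1,$$
or if $(p,g,r)=(2,2,4)$ and $d$ is even.

\begin{thm}\label{main}
Let $p$ be a prime, and let $g\geq 2$, $r\geq 2$ and $d$ be integers.
\begin{enumerate}
\item If $(p,g,r,d)$ is admissible, then {\rm (E)} and {\rm (S)} hold on every curve of genus $g$.
\item If it is not admissible, then {\rm (S)} fails on every curve of genus $g$.
\item If it is not admissible, then {\rm (E)} fails on a general curve of genus $g$. More precisely, there is a stable Frobenius-destabilized bundle of rank $r$ and degree $d$ which does not embed in $F_*Q$ for any semistable bundle $Q$, of any rank, with $\mu(Q)\leq p\mu$.
\end{enumerate}
\end{thm}

Here ``general'' refers to a dense open subset of the moduli space of curves over $k$. Thus each of (E) and (S) holds for all curves of genus $g$ exactly when $(p,g,r,d)$ is admissible.

The atlas of \cite[Theorem 4.4.1]{JP} concerns degree zero, where the criterion becomes a single inequality. Let $\cM(r)$ be the moduli space of semistable bundles of rank $r$ and degree $0$ over $X'$. Let $\cJ(r)\subset\cM(r)$ be the Frobenius-destabilized locus and $\cJ^s(r)$ its stable part. Let $\QQuot(q,r,0)$ be the projective scheme of pairs $(Q,\,V\subset F_*Q)$, where $Q$ is stable of rank $q$ and degree $-1$ and $V$ is a subsheaf of rank $r$ and degree $0$. We put
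$$P(r,g)=(r-1)\bigl((r-2)(g-1)-1\bigr)=\frac{C(r,g)}{r}-(r-1).$$

\begin{thm}\label{atlas}
If $p>P(r,g)$, or if $(p,g,r)=(2,2,4)$, then $(Q,V)\mapsto V$ defines a morphism
$$\pi:\coprod_{q=1}^{r-1}\QQuot(q,r,0)\longrightarrow\cM(r)$$
whose image lies in $\cJ(r)$ and contains the closure of $\cJ^s(r)$. For every other triple $(p,g,r)$ the scheme $\QQuot(r-1,r,0)$ contains a non-semistable bundle, and on a general curve some point of $\cJ^s(r)$ occurs in none of the schemes $\QQuot(q,r,0)$.
\end{thm}

For example, for $r=5$ and $g=3$ the hypothesis $p>120$ is replaced by the necessary and sufficient condition $p>20$. For $r=4$ and $g=2$ the hypothesis $p>24$ is replaced by $p\neq 3$. The gain depends on the degree. A bound valid for all degrees at once must lie within about $r^2$ of $C(r,g)$ (Remark \ref{gcd}).

Part (1) of Theorem \ref{main} follows the argument of \cite{JP}, which builds on the work of X.~Sun \cite{Sun}. The improvement comes from using the integrality of the degree of each graded piece. Part (2) follows from Hirschowitz's bound. Most of the paper is devoted to part (3). There it is not enough to find one non-injective map $V\to F_*Q$, since all bundles $Q$ must be excluded. We do this by constructing a stable extension $0\to A\to V\to W\to 0$ such that $F^*A$ lies in a \emph{semistable} subbundle $K\subset F^*V$ of slope larger than $p\mu$. Near the boundary of the admissible range $F^*W$ is close to an oper. The bundle $K$ is then assembled from pieces of very different slopes, and the extension class is constrained to be a Frobenius pull-back. We prove that $K$ is semistable over a smoothing of a one-nodal curve, by writing down a piecewise affine norm along the annulus which specializes to the node.

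Several ingredients have well-known antecedents. Dormant opers with prescribed exponents at a node are central in the work of Mochizuki \cite{Mo} and Wakabayashi \cite{Wak}. The use of Wronskians, and smoothing by a dimension count, follow Eisenbud and Harris \cite{EH}. Our semistability criterion is a non-archimedean analogue of the easy direction of the Narasimhan--Seshadri theorem. The cyclic gluing is modelled on the description of bundles on cycles of projective lines \cite{BDG} and on metric graphs \cite{GUZ}.

\section{Generalities}

\subsection{Direct images and the canonical filtration}\label{canfil}
For a bundle $Q$ of rank $q$ over $X$ one has $\deg F_*Q=\deg Q+q(p-1)(g-1)$. The bundle $F^*F_*Q$ is the bundle of $(p-1)$-jets of $Q$. Given a subsheaf $W\subset F_*Q$, let $W_j\subset F^*W$ be the kernel of the map to the $(j-1)$-jets. This defines the \emph{canonical filtration}
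$$F^*W=W_0\supset W_1\supset\cdots\supset W_p=0 .$$
There are inclusions $W_j/W_{j+1}\subset Q\otimes\Omega_X^{\otimes j}$, which are equalities if $W=F_*Q$. The canonical connection induces injections $W_j/W_{j+1}\to (W_{j-1}/W_j)\otimes\Omega_X$, so the ranks of the graded pieces are non-increasing. See \cite[Section 5.3]{JRXY}, \cite{Sun} and \cite[Lemma 3.4.2]{JP}.

\subsection{Orders and Wronskians}\label{orders}
The following computation will be used both at smooth points and at a node.

\begin{lem}\label{vandermonde}
Let $(B,\fm)$ be a local domain of characteristic $p$. Let $\theta$ be a derivation with $\theta(B)\subset\fm$, and let $u\neq0$ satisfy $\theta u=u$. For $0\leq j<w$ let $f_j=u^{\alpha_j}\phi_j$, where the $\phi_j$ are units and the $\alpha_j$ are distinct modulo $p$. Then the vectors
$$\xi_j=u^{-\alpha_j}(f_j,\theta f_j,\dots,\theta^{w-1}f_j)$$
form a basis of $B^w$. Moreover there are vectors $b_j\in\xi_j+\sum_{j'<j}B\xi_{j'}$ whose first $j$ coordinates vanish and whose next coordinate is a unit.
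\end{lem}

\begin{proof}
Modulo $\fm$ we have $\xi_j\equiv\phi_j\cdot(1,\alpha_j,\dots,\alpha_j^{w-1})$. By Vandermonde's formula all leading principal minors are units.
\end{proof}

Let $C$ be a smooth projective curve of genus $g_C$, let $L$ be a line bundle over $C$, and let $W\subset F_*L$ be a subsheaf of rank $w$. Let $z$ be a parameter at $x\in C$. The completed stalk of $W$ is a $k[[z^p]]$-submodule of $k[[z]]$. For each residue class modulo $p$ containing the order of one of its elements, choose an element of least order in that class. This gives a basis $f_0,\dots,f_{w-1}$. Its orders $o_0(x)<\dots<o_{w-1}(x)$ are the \emph{orders of $W$ at $x$}.

For $n\leq p$ the map from the fibre of $W$ to $k[z]/z^n$ has rank $\#\{j: o_j(x)<n\}$. Hence $W$ is a subbundle at $x$ if its orders are smaller than $p$. Also, lower bounds $o_j(x)\geq n_j$ with $n_j<p$ are closed Schubert conditions.

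We apply Lemma \ref{vandermonde} with $u=z$ and $\theta=z\,d/dz$. The vectors $z^{o_j}b_j$ form a basis of $F^*W$ adapted to the canonical filtration, and $W_j/W_{j+1}\to L\otimes\Omega_C^{\otimes j}$ vanishes to order $o_j(x)-j$ at $x$. The product of these maps is the Wronskian
$$F^*\det W\longrightarrow L^{\otimes w}\otimes\Omega_C^{\otimes w(w-1)/2}.$$
Comparing degrees gives the Pl\"ucker formula
\begin{equation}\label{plucker}
\sum_{x\in C}\sum_{j=0}^{w-1}\bigl(o_j(x)-j\bigr)=w\deg L+w(w-1)(g_C-1)-p\deg W .
\end{equation}

\subsection{The theorems of Hirschowitz}

\begin{thm}\label{nonspecial}
On a curve of genus at least $1$, a general pair of bundles $S,T$ of given ranks and degrees satisfies $\Hom(S,T)=0$ or $\Ext^1(S,T)=0$.
\end{thm}

For genus at least $2$ this is due to Hirschowitz \cite{Hir}. A proof over any algebraically closed field, following \cite{RT}, is given in \cite[Appendix]{Hof}. In genus $1$ general bundles are semistable \cite{Ati}. The statement then follows by comparing slopes and using Serre duality, after a general twist if the slopes are equal.

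We also use Hirschowitz's bound, in the following form.

\begin{prop}\label{hirbound}
Let $E$ be a coherent sheaf of rank $n$ on a curve of genus $g\geq2$, and let $0<w\leq n$. If
$$w\deg E-ne-w(n-w)(g-1)\geq0,$$
then $E$ has a subsheaf of rank $w$ and degree $e$.
\end{prop}

\begin{proof}
Suppose that $E$ is locally free. By \cite{Hir} (see \cite[Theorem 2.3.1]{JP}) it has a subbundle $W$ of rank $w$ with
$$n\deg W\geq w\deg E-w(n-w)(g-1)-(n-1).$$
Thus $\deg W\geq e$, and we pass to a subsheaf of $W$. If $E$ has torsion of length $\tau$, we apply this to its locally free quotient with the degree $e-\tau$ and take the preimage.
\end{proof}

\subsection{Semistable bundles with a given subsheaf}

\begin{lem}\label{farey}
Let $q\geq1$ and $n\geq q\ell$. There is a semistable bundle over $X$ of rank $q$ and degree $n$ which contains an invertible subsheaf of degree $\ell$. If $q\geq 2$ and $n=q(\ell+1)-1$, it can be chosen to contain a stable bundle of rank $2$ and degree $2\ell+1$.
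\end{lem}

\begin{proof}
We use the classical induction on $q$. The case $q=1$ is clear, and by taking direct sums we may assume that $q\geq2$ is prime to $n$. Choose $0<q_1<q$ and $n_1$ with $nq_1-n_1q=1$. Then $q(n_1-q_1\ell)=q_1(n-q\ell)-1\geq0$, so induction provides a bundle $Q_1$ of rank $q_1$ and degree $n_1$. Let $Q_2$ be semistable of rank $q-q_1$ and degree $n-n_1$. By Riemann--Roch there is a non-split extension $Q$ of $Q_2$ by $Q_1$.

The additive function $q\deg-n\rk$ is at most $-1$ on non-zero subsheaves of $Q_1$. It equals $1$ on $Q_2$ and is at most $0$ on all other subsheaves of $Q_2$. A subsheaf of $Q$ on which it is positive would therefore split the extension. Hence $Q$ is semistable. If $n=q(\ell+1)-1$, then $q_1=q-1$ and $n_1=q_1(\ell+1)-1$, which gives the last assertion.
\end{proof}

\section{Subsheaves of $F_*Q$}

\subsection{Slopes of subsheaves of small rank}
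From $h_w=p(e_w-w\mu)+w(p\mu-\ell)$ we get
\begin{equation}\label{hbound}
0<h_w\leq p+w,\qquad\text{and}\qquad h_w\leq p+w-1\ \text{ if }p\mu\notin\ZZ .
\end{equation}

\begin{prop}\label{slopes}
Assume that $(p,g,r,d)$ is admissible, and let $Q$ be semistable with $\mu(Q)<p\mu$. Then every subsheaf $W\subset F_*Q$ of rank $0<w<r$ satisfies $\mu(W)\leq\mu$.
\end{prop}

\begin{proof}
Let $r_0\geq\dots\geq r_m\geq1$ be the non-zero ranks of the graded pieces of the canonical filtration. Since $\mu(Q)<\ell+1$, we have
$$\deg W_j/W_{j+1}\leq r_j(\ell+1)-1+jr_j(2g-2).$$
As the $r_j$ are non-increasing, $\sum jr_j\leq mw/2$. As $m\leq w-1$, we obtain
$$p\deg W\leq w\ell+(w-1-m)+mw(g-1)\leq w\ell+w(w-1)(g-1).$$
If $h_w>w(w-1)(g-1)$, this gives $\deg W<e_w$, that is, $\mu(W)\leq\mu$.

It remains to treat $(p,g,r)=(2,2,4)$ with $2\mu=\ell+1$. Here $h_1>0$ and $h_2=4$, so only $w=3$ is in question. The filtration has at most two steps, so its ranks are $(3)$ or $(2,1)$. The first inequality above gives $2\deg W\leq 3\ell+2$ and $2\deg W\leq3\ell+3$ respectively. Both bounds are at most $6\mu$.
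\end{proof}

\subsection{Proof of Theorem \ref{main} (1)}\label{proof1}
Let $V$ be stable of rank $r$ and degree $d$, and let $Q$ be as in Proposition \ref{slopes}. Any non-zero map $V\to F_*Q$ is injective, since otherwise its image would have rank less than $r$ and slope larger than $\mu$. If $V$ is Frobenius-destabilized, we apply this to a stable quotient $Q$ of $F^*V$ of minimal slope. This proves (E).

A subsheaf $V\subset F_*Q$ of rank $r$ and degree $d$ is semistable by Proposition \ref{slopes}. The non-zero map $F^*V\to Q$ shows that $F^*V$ is not semistable. This proves (S). \qed

\subsection{Proof of Theorem \ref{main} (2)}\label{proof2}

\begin{lem}\label{cases}
If $(p,g,r,d)$ is not admissible, then one of the following holds.
\begin{itemize}
\item[(I)] The smallest $w$ with $h_w\leq w(w-1)(g-1)$ satisfies $2\leq w\leq\min(p,r-1)$.
\item[(II)] We have $p=g=2$, $2\mu=\ell+1$ and $r\geq5$.
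\end{itemize}
\end{lem}

\begin{proof}
The smallest such $w$ satisfies $2\leq w\leq r-1$. The number $h_p=p(e_p-\ell)$ equals $2p$ if $p\mu\in\ZZ$, and $p$ otherwise. So $h_p\leq p(p-1)(g-1)$, and hence $w\leq p$, unless $p=g=2$ and $2\mu\in\ZZ$. In that case $h_2=4$ forces $r\geq4$, and $r=4$ is admissible.
\end{proof}

Put $q=r-1$ and let $n$ be the largest integer strictly smaller than $qp\mu$. Let $Q$ be the bundle of Lemma \ref{farey}. We first find $W\subset F_*Q$ of rank $w<r$ and slope larger than $\mu$.

In case (I) let $L\subset Q$ be invertible of degree $\ell$. For $E=F_*L$ and $e=e_w$ the expression in Proposition \ref{hirbound} equals $w(w-1)(g-1)-h_w\geq0$. So $F_*L$ has a subsheaf $W$ of rank $w$ and degree $e_w$. In case (II) let $W$ be the direct image of the rank-$2$ bundle in Lemma \ref{farey}. It has rank $w=4$ and degree $2\ell+3=4\mu+1$.

Now put $a=r-w$ and $\delta=d-\deg W<a\mu$, and note that $pq\geq r$. For the sheaf $F_*Q/W$, the rank $a$ and the degree $\delta$, the expression in Proposition \ref{hirbound} is
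\begin{align*}
a(\deg F_*Q-d)-(pq-r)\bigl(\delta+a(g-1)\bigr)&\geq a\bigl(n-qp\mu+(r-q)(g-1)\bigr)\\
&\geq a(g-2)\geq0 .
\end{align*}
Hence there is a sheaf $V$ of rank $r$ and degree $d$ with $W\subset V\subset F_*Q$. It is not semistable. \qed

\section{Semistable extensions over a degenerating curve}

\subsection{The curve}\label{curve}
Let $C$ be a smooth curve of genus $g-1$ over $k$. Let $X_0$ be obtained by gluing two points $y_1,y_2\in C$ to a node $o$. We choose a smoothing $\cX$ of $X_0$ over $k[[\varpi]]$ with the following two properties. Its formal equation at $o$ is $uv=\varpi$, where $u$ and $v$ restrict to parameters at $y_1$ and $y_2$. Its generic fibre lies over the generic point of the moduli stack $\cM_g$ over $k$. To obtain such a family, take \'etale coordinates on $\overline{\cM}_g$ at $X_0$, the first of which is the parameter of the node \cite{DM}. Send the first to $\varpi$, and the others to elements of $\varpi k[[\varpi]]$ which are algebraically independent over $k(\varpi)$.

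Let $\KK$ be the completed algebraic closure of $k((\varpi))$, with $\val\varpi=1$. The letter $R$ denotes the ring of integers of a finite extension of $k((\varpi))$. We keep the name $\cX$ after base change to $R$, and we put
$$B=\widehat{\cO}_{\cX,o}=R[[u,v]]/(uv-\varpi).$$
In Sections 4 to 6 we take $X=\cX_\KK$.

The points of the Berkovich curve $X^{\rm an}$ which specialize to $o$ form an open annulus $\cT=\{0<\val u<1\}$. Let $U\subset X^{\rm an}$ be the complement of the subset $\{\val u=\frac12\}$ of $\cT$. Then $U\cap\cT$ is the disjoint union of $\cT^-=\{\val u<\frac12\}$ and $\cT^+=\{\val u>\frac12\}$. For $f=\sum f_nu^n\in\cO(\cT)$ and $0<t<1$ put
$$\val_t f=\min_n\,(\val f_n+nt).$$
This is a valuation in $f$ and a concave function of $t$. It is non-negative on $B$.

We will use the compatibility of Laurent expansions with reduction. Let $\cE$ be a bundle over $\cX$ with a basis of $\cE\otimes B$, and let $\sigma$ be a non-zero analytic section of $\cE_\KK$ over $U$. After multiplication by a scalar, $\sigma$ is integral on the affinoid $X^{\rm an}\setminus\cT$ and has a non-zero reduction $\bar\sigma$, which is a section of $\cE$ over $C\setminus\{y_1,y_2\}$. The coordinates of $\sigma$ on $\cT^-$ are then Laurent series in $u$ with integral coefficients, and they reduce to the expansions at $y_1$ of the coordinates of $\bar\sigma$. The same holds for $\cT^+$, $v$ and $y_2$. For rational sections see \cite[Sections 2 and 3]{BL}. The general case follows by approximation on affinoids exhausting $U$.

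\subsection{A criterion for semistability}
Let $E$ be a bundle over $X$ with a basis $(s_i)$ over $\cT$. A \emph{regluing} of $E$ is a bundle $K$ over $X$ with an isomorphism $K|_U\cong E|_U$ and two bases $(s_i^-)$ and $(s_i^+)$ of $K|_\cT$, which agree with $(s_i)$ on $\cT^-$ and on $\cT^+$ respectively. By gluing and GAGA \cite[Section 3.4]{Ber}, the transition matrix between these two bases can be any invertible matrix over $\cO(\cT)$. We extend the notation $s\mapsto s^\pm$ linearly to $E(\cT)$.

\begin{defi}
Let $(\nu_t)_{0<t<1}$ be a family of functions $K(\cT)\to\RR\cup\{\infty\}$. A basis $(x_i)$ of the $\cO(\cT)$-module $K(\cT)$ is \emph{orthogonal at $t$} if the $\nu_t(x_i)$ are finite and
$$\nu_t\Bigl(\sum f_ix_i\Bigr)=\min_i\bigl(\val_tf_i+\nu_t(x_i)\bigr)$$
for all $f_i\in\cO(\cT)$. The family is a \emph{flat norm} if each point of $(0,1)$ has a neighbourhood on which one basis $(x_i)$ is orthogonal and the functions $t\mapsto\nu_t(x_i)$ are affine.
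\end{defi}

An orthogonal basis remains orthogonal, with the same values, when $x_i$ is replaced by $x_i+fx_j$, provided that $j\neq i$ and $\nu_t(fx_j)\geq\nu_t(x_i)$. Flat norms have tensor products, for which products of orthogonal bases are orthogonal. For a flat norm and $0\neq\sigma\in K(\cT)$ the function $t\mapsto\nu_t(\sigma)$ is locally concave, hence concave.

\begin{lem}\label{criterion}
Let $\cE$ be a bundle over $\cX$ with a complete flag of subbundles whose quotients have degrees $\delta_i$ on the fibres. Let $(b_i)$ be a basis of $\cE\otimes B$ adapted to the flag. Let $K$ be a regluing of $\cE_\KK$ with a flat norm. Suppose that there are real numbers $\beta_i,\beta_i',\kappa$ such that
\begin{enumerate}
\item for $t$ near $0$ the basis $(b_i^-)$ is orthogonal and $\nu_t(b_i^-)=-\beta_it$;
\item for $t$ near $1$ the basis $(b_i^+)$ is orthogonal and $\nu_t(b_i^+)=-\beta'_i(1-t)$;
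\item $\delta_i-\beta_i-\beta_i'=\kappa$ for all $i$.
\end{enumerate}
Then every non-zero subsheaf of $K$ has slope at most $\kappa$.
\end{lem}

\begin{proof}
We first show that $\kappa\geq0$ if $K$ has a section $\sigma\neq0$. Normalize $\sigma|_U$ as in Section \ref{curve}. Since the Laurent coefficients are integral, the lower limit of $\nu_t(\sigma)$ at each end of $(0,1)$ is non-negative. By concavity $\nu_t(\sigma)\geq0$ for all $t$. Write $\sigma=\sum\sigma_ib_i^-$. By (1) we have $\val_t\sigma_i\geq\beta_it$ for small $t$, so the coefficient of $u^n$ in $\sigma_i$ can be a unit only if $n\geq\beta_i$. Thus the $i$-th coordinate of $\bar\sigma$ has order at least $\beta_i$ at $y_1$. In the same way it has order at least $\beta'_i$ at $y_2$.

Take the smallest member of the flag containing $\bar\sigma$, and project $\bar\sigma$ to the corresponding quotient. We obtain, for some $i$, a non-zero rational section of a line bundle of degree $\delta_i$ over $C$. It is regular outside $y_1,y_2$ and has orders at least $\beta_i,\beta_i'$ there. Hence $\delta_i\geq\beta_i+\beta_i'$, which means $\kappa\geq0$.

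Now let $x\in\cX(R)$ be a section through the smooth locus. The bundle $K^{\otimes m}(-nx)$ satisfies the hypotheses of the lemma, for the lexicographic flag, with $m\kappa-n$ in place of $\kappa$. Suppose that $S\subset K$ has slope $\mu(S)>\kappa$. For large $m$ we can choose $n$ with $m\kappa<n<m\mu(S)-(g-1)$. By Riemann--Roch $S^{\otimes m}(-nx)$ has a non-zero section. This contradicts the first part of the proof.
\end{proof}

\begin{rem}\label{degree}
The regluing of $\cO_X$ given by $1^-=cu^n1^+$, with $c\in\KK^*$, has degree $n$. Indeed the lemma applies to it with $\nu_t(1^-)=(n+\val c)t$ and $\kappa=n$, and to its dual with $\kappa=-n$.
\end{rem}

\subsection{Construction of semistable extensions}
Let $J$ be a non-empty finite interval of integers. Let $\cG$ be a bundle over $\cX$ with a decreasing complete flag indexed by $J$, whose quotients have degrees $d_j$. Let $(\xi_j)_{j\in J}$ be a basis of $\cG\otimes B$ such that the flag has an adapted basis of the form
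\begin{equation}\label{triangular}
b_j\in\xi_j+\sum_{j'<j}B\,\xi_{j'} .
\end{equation}
Let $a\geq1$ and $\delta$ be integers, let $\varepsilon_1,\dots,\varepsilon_a$ be the standard basis of $\cO^a$, and put
$$\kappa=\frac{p\delta+\sum_{j\in J} d_j}{a+|J|}.$$

\begin{prop}\label{extension}
Suppose that there are positive rational numbers $\beta_j,\beta'_j$ and integers $m_j$, for $j\in J$, such that
\begin{itemize}
\item[(i)] $\beta_j+\beta'_j=d_j-\kappa$;
\item[(ii)] $\beta_j$ and $\beta'_j$ are non-decreasing, and $\beta_j/(d_j-\kappa)$ is strictly increasing;
\item[(iii)] $m_j-m_{j+1}=\beta'_j+\beta_{j+1}$ whenever $j,j+1\in J$.
\end{itemize}
Then there are constants $c_j,c'_s\in\KK^*$ such that the regluing $K$ of $\cG_\KK\oplus\cO_X^a$ defined by
\begin{equation}\label{gluing}
\begin{gathered}
\varepsilon_s^-=c'_s\,\varepsilon_{s+1}^+\quad(1\leq s<a),\qquad
\varepsilon_a^-=c'_a\,u^{p\delta}\varepsilon_1^+,\\
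\xi_j^+=\xi_j^--c_j\,u^{m_j}\varepsilon_1^-\quad(j\in J)
\end{gathered}
\end{equation}
is semistable of slope $\kappa$. It is an extension $0\to F^*A\to K\to\cG_\KK\to0$, where $A$ is a bundle of rank $a$ and degree $\delta$ over $X'$.
\end{prop}

\begin{proof}
The first line of \eqref{gluing} involves only $u^p$, which is the coordinate of the annulus $\cT'=F(\cT)$. It therefore defines a regluing $A$ of $\cO_{X'}^a$. Remark \ref{degree}, applied to $\det F^*A$, gives $\deg A=\delta$. So $K$ is an extension as stated and has slope $\kappa$. We will choose the constants and a flat norm to which Lemma \ref{criterion} applies.

\emph{Definition of the norm.} Put $P_j(t)=-\beta_jt$ and $P'_j(t)=-\beta'_j(1-t)$. These functions agree at $t_j=1-\beta_j/(d_j-\kappa)\in(0,1)$. We have $P'_j<P_j$ to the left of $t_j$ and $P_j<P'_j$ to the right. By (ii) the $t_j$ are strictly decreasing.

Let $\psi$ be the continuous piecewise affine function on $[0,1]$ with $\psi(0)=0$ and break points $t_j$, whose slope is $\beta'_j-m_j$ just before $t_j$ and $-\beta_j-m_j$ just after $t_j$. The two prescriptions on $[t_{j+1},t_j]$ agree by (iii). Choose $c_j$ with $\val c_j+m_jt_j+\psi(t_j)=P_j(t_j)$. Then
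\begin{equation}\label{crossing}
\val_t(c_ju^{m_j})+\psi(t)=\min\bigl(P_j(t),P_j'(t)\bigr)\qquad\text{for $t$ near }t_j .
\end{equation}
Let $\lambda_1$ be the initial slope of $\psi$. Its final slope is $\lambda_1-M$, where
$$M=\sum_{j\in J}(d_j-\kappa)=a\kappa-p\delta .$$
Put $\lambda_s=\lambda_1-M+(s-1)\kappa$ for $2\leq s\leq a$. We define $\nu_t$ by declaring the following basis to be orthogonal, with the values indicated:
\begin{itemize}
\item $\varepsilon_1^-$ with value $\psi(t)$, and $\varepsilon_s^-$ with value $\lambda_st$ for $s\geq2$;
\item for each $j$, either $\xi_j^-$ with value $P_j(t)$ if $t\leq t_j$, or $\xi_j^+$ with value $P_j'(t)$ if $t>t_j$.
\end{itemize}

\emph{Flatness.} This is clear away from the $t_j$. Near $t_j$ put $y=c_ju^{m_j}\varepsilon_1^-=\xi_j^--\xi_j^+$ and use \eqref{crossing}. For $t\leq t_j$ the pair $(\xi_j^-,y)$ is orthogonal with values $P_j\geq P'_j$. For $t>t_j$ the pair $(\xi_j^+,y)$ is orthogonal with values $P_j'\geq P_j$. In both cases it can be replaced by the pair $(\xi_j^-,\xi_j^+)$, which is orthogonal with values $P_j$ and $P'_j$. These functions are affine, and so are the values of the other basis vectors near $t_j$. Hence the norm is flat.

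\emph{The two ends.} By \eqref{triangular} and the monotonicity of the $\beta_j$, for $t$ near $0$ we may replace the $\xi_j^-$ by the $b_j^-$ without changing orthogonality or values. By the monotonicity of the $\beta'_j$ the same holds for the $\xi_j^+$ and $b_j^+$ near $1$. For these vectors condition (3) of Lemma \ref{criterion} is (i).

Near $t=0$ we have $\nu_t(\varepsilon_s^-)=\lambda_st$ for all $s$. Near $t=1$ this function has slope $\lambda_1-M+(s-1)\kappa$ for all $s$. By \eqref{gluing} the slope of $\nu_t(\varepsilon_s^+)$ near $1$ is therefore $\lambda_s-\kappa$ for $s\geq2$. For $s=1$ it is
$$\lambda_1-M+(a-1)\kappa-p\delta=\lambda_1-\kappa .$$
We choose the $c'_s$ so that all the $\nu_t(\varepsilon_s^+)$ tend to $0$ as $t\to1$. This is possible because all numbers involved are rational. The vector $\varepsilon_s$ then has the weights $\beta=-\lambda_s$ and $\beta'=\lambda_s-\kappa$. It spans a summand of $\cG\oplus\cO_\cX^a$ of degree $0$, and $0-\beta-\beta'=\kappa$. So Lemma \ref{criterion} applies, and $K$ is semistable.
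\end{proof}

\section{Subbundles of $F_*L$ with prescribed exponents at the node}

\subsection{Statement of the result}\label{setup5}
To make the extension of Proposition \ref{extension} descend under $F$, we need to prescribe exponents at the node. Let $2\leq w\leq p$, and let $e$ and $\ell_0$ be integers such that
$$N=w\ell_0+w(w-1)(g-1)-pe$$
satisfies $0\leq N<w$. For $0\leq j<w$ put $\eta_j=0$ if $j<w-N$ and $\eta_j=1$ otherwise. Put
\begin{equation}\label{dj}
d_j=\ell_0+j(2g-2)-\eta_j .
\end{equation}
Let $\alpha_0,\dots,\alpha_{w-1}$ be distinct elements of $\{0,\dots,p-1\}$, listed in any order. If $w<p$, we assume that they are all non-zero. Let $I$ be the set of the $\alpha_j$. Fix a line bundle $\cL$ of degree $\ell_0$ over $\cX$. We write $L$ for its restriction to $X$ and $L_C$ for its pull-back to $C$.

\begin{prop}\label{exponents}
For a suitable $R$ there exist a subbundle $W\subset F_*L$ of rank $w$ and degree $e$, a basis $(f_j)$ of $W$ over $\cT'$, and a bundle $\cG_0$ over $\cX$ with a complete flag $\cG_0\supset\dots\supset\cG_w=0$, such that
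\begin{enumerate}
\item the flag restricts on $X$ to the canonical filtration of $F^*W$, and $\deg\cG_j/\cG_{j+1}=d_j$;
\item the vectors $\xi_j=u^{-\alpha_j}F^*f_j$ form a basis of $\cG_0\otimes B$, and the flag has an adapted basis of the form \eqref{triangular}.
\end{enumerate}
\end{prop}

If $w=p$, then $N=0$ and we will take $W=F_*L$. In the next two subsections we assume $w<p$.

\subsection{Subbundles over the normalization}
Fix a third point $y_3\in C$. We identify the points of $C$ and of $C'$. Let $\Sigma$ be the set of subsheaves of $F_*L_C$ of rank $w$ and degree $e-w$ whose orders at $y_1$, $y_2$, $y_3$ are bounded below, term by term in increasing order, by the sets $I$, $p-I$ and $\{j+\eta_j\}$ respectively.

\begin{lem}\label{sigma}
The set $\Sigma$ is finite and non-empty. Its members are subbundles. They have exactly the prescribed orders at $y_1,y_2,y_3$, and the orders $0,\dots,w-1$ elsewhere.
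\end{lem}

\begin{proof}
The prescribed orders contribute $pw-w(w-1)+N$ to the left side of \eqref{plucker}, and this equals the right side. So the orders are exactly as stated. They are smaller than $p$, so the members of $\Sigma$ are subbundles.

\emph{Finiteness.} The set $\Sigma$ is closed in a Quot-scheme, hence projective. The divisor of the Wronskian is the same for all $S\in\Sigma$, so $F^*\det S$ is constant. Since $F^*:\Pic C'\to\Pic C$ has finite fibres, $\det S$ is a fixed line bundle $\Delta$ on each connected component of $\Sigma$. The Pl\"ucker map sends this component injectively to the projective space of $\Hom(\Delta,\Lambda^wF_*L_C)$. The value of the Wronskian at a fourth point of $C$ is a linear form on this space which vanishes nowhere on the image. The image is thus complete and affine, so it is a point.

\emph{Existence.} The bundle $F_*(L_C(-y_2))$ has complete flags at the three points, given by the order of vanishing. In this bundle, $\Sigma$ is defined by the closed Schubert conditions with index sets
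$$I_1=I,\qquad I_2=p-1-I,\qquad I_3=\{j+\eta_j\}.$$
Consider all data consisting of three distinct points of $C'$, a bundle $E$ of the same rank and degree as $F_*(L_C(-y_2))$, and complete flags of $E$ at the three points. These data form an irreducible stack. The existence of a subsheaf of rank $w$ and degree $e-w$ satisfying the Schubert conditions is a closed condition on it. It therefore suffices to prove existence on a non-empty open substack.

Suppose that a subbundle $S\subset E$ lies in the three open Schubert cells. Let $\cH\subset\sHom(S,E/S)$ be the sheaf of homomorphisms whose values at the three points are tangent to the cells. If $H^1(\cH)=0$, then $S$ deforms along with any deformation of the data, staying in the cells. We construct one example with $H^1(\cH)=0$.

Take $E=S\oplus T$, with $S$ of rank $w$ and degree $e-w$. At $y_i$ choose a basis $x_0,\dots,x_{p-1}$ of the fibre with $x_n\in S$ for $n\in I_i$ and $x_n\in T$ otherwise. Take the flag spanned by the tails of this basis. A homomorphism is tangent to the cell when the coefficient of $x_{n'}$ in the image of $x_n$ vanishes for all $n'<n$. At $y_3$ this says that one linear form on $T_{y_3}$ kills the image of an $N$-dimensional subspace of $S_{y_3}$. The form and the subspace can be chosen freely.

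At $y_1$ and $y_2$ we use the values of one local frame near $y_1$, taken in reverse order at $y_2$. The conditions at $y_1$ and at $y_2$ then concern complementary sets of matrix entries. As $y_2$ tends to $y_1$, the bundle $\cH$ specializes to the subsheaf $\cH_0\subset\sHom(S,T(-y_1))$ defined by the condition at $y_3$. By semicontinuity it is enough to arrange $H^1(\cH_0)=0$.

Riemann--Roch gives $\chi(\sHom(S,T(-y_1)))=N$. Let $T^\flat\subset T$ be the subsheaf of colength one defined by the linear form at $y_3$. Then $\chi(\sHom(S,T^\flat(-y_1)))=N-w<0$. By Theorem \ref{nonspecial}, for general $(S,\,T^\flat\subset T)$ we have
$$\Ext^1(S,T(-y_1))=0\qquad\text{and}\qquad\Hom(S,T^\flat(-y_1))=0 .$$
So $\Hom(S,T(-y_1))$ has dimension $N$, and the linear form embeds it in $S_{y_3}^*$. It maps isomorphically onto the dual of a general $N$-dimensional subspace of $S_{y_3}$. For such a subspace $H^1(\cH_0)=0$.
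\end{proof}

\subsection{Smoothing}
In this subsection we start with $R=k[[\varpi]]$, and we trivialize $\cL$ over $B$. The completed local ring of $\cX'$ at its node is the subring $B'$ of $B$ topologically generated over $R$ by $u'=u^p$ and $v'=v^p$. It has the equation $u'v'=\varpi^p$. Grade $B$ by $\ZZ/p$, with $\deg u=1$ and $\deg v=-1$. Then
$$B=M_0\oplus\dots\oplus M_{p-1},\qquad M_0=B',\qquad M_n=B'u^n+B'v^{p-n}.$$

Let $\cY\to\cX'$ be the minimal resolution. Its special fibre $Y_0$ is a nodal curve, the union of $C'$ and a chain of projective lines $Z_1,\dots,Z_{p-1}$. We number the chain so that $v'$ has order $n$ along $Z_n$. Thus $Z_{p-1}$ meets $C'$ at $y_1$, and $Z_1$ meets it at $y_2$. For $1\leq n<p$, the ratio $v^{p-n}/u^n=v'/\varpi^n$ defines a morphism to $\mathbb{P}^1$ near the chain. It is a coordinate on $Z_n$, it vanishes on the $Z_m$ with $m>n$, and it is infinite on those with $m<n$.

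It follows that the pull-back of $M_n$ modulo torsion is a line bundle $\widetilde M_n$. It has degree $1$ on $Z_n$ and degree $0$ on the other $Z_m$. It is generated by $u^n$ at $y_1$ and by $v^{p-n}$ at $y_2$. The bundle $\widetilde M_0$ is trivial. Hence the pull-back of $F_*\cL$ to $\cY$, modulo torsion, is a vector bundle $\cF$ with $\cF|_{C'}=F_*L_C$.

From these degrees we read off the homomorphisms $\widetilde M_n\to\widetilde M_{n'}$ over the chain, for $n\geq1$ and $n'\neq n$.
\begin{itemize}
\item If $n'>n$, they are the scalar multiples of $u^{n'-n}$, which is non-zero at $y_1$ and zero at $y_2$.
\item If $0<n'<n$, they are the scalar multiples of $v^{n-n'}$, which is zero at $y_1$ and non-zero at $y_2$.
\item If $n'=0$, there is only the zero map.
\end{itemize}
Consider the subbundles of $\cF|_{Y_0}$ which are complementary to $\bigoplus_{n\notin I}\widetilde M_n$ along the chain. This is an open condition. Along the chain they are graphs of homomorphisms $\bigoplus_{n\in I}\widetilde M_n\to\bigoplus_{n\notin I}\widetilde M_n$. By the list above, restriction to $C'$ is a bijection from these subbundles onto the subbundles of $F_*L_C$ with orders exactly $I$ at $y_1$ and $p-I$ at $y_2$. It lowers the degree by $w$. So a member of $\Sigma$ gives a subbundle $S_0\subset\cF|_{Y_0}$ of degree $e$.

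We have
$$\chi\bigl(Y_0,\sHom(S_0,\cF|_{Y_0}/S_0)\bigr)=w\deg\cF-pe-w(p-w)(g-1)=N .$$
By the usual deformation estimate, the relative Quot-scheme of $\cF$ has dimension at least $N+\dim R=N+1$ at $S_0$. (Apply \cite[Theorem I.2.15]{Kol} to sections of the Grassmann bundle of $\cF$.)

Extend $y_3$ to a section of $\cX$. The order of vanishing along it defines a flag of $\cF$ along the corresponding section of $\cY$. Near $S_0$, the condition of lying in the Schubert cell of type $I_3$ along this section is given by $N$ equations. The subscheme which they define has dimension at least $1$ at $S_0$. By Lemma \ref{sigma}, $S_0$ is an isolated point of its special fibre. Therefore, after enlarging $R$, the subbundle $S_0$ extends to a subbundle $\cS\subset\cF$ over $\cY_R$ which lies in this cell along the section.

\subsection{Proof of Proposition \ref{exponents}}
Away from the node, $\cS$ is a subbundle of $F_*\cL$. Over the preimage of $\Spec B'$ in $\cY_R$ it is still a graph, since it is one along the chain. Each component $\widetilde M_n\to\widetilde M_{n'}$ of this graph is multiplication by an element of the fraction field of $B$ which is homogeneous of degree $n'-n\neq0$. This element is regular on the punctured spectrum of $B$, because there each $M_n$ is locally generated by a unit. As $B$ is normal, it lies in $B$. As its degree is non-zero, it lies in the maximal ideal.

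Hence there are units $\phi_j\in B$ such that $\cS$ has the basis $f_j=u^{\alpha_j}\phi_j$ where $u\neq0$, and the basis $v^{p-\alpha_j}\phi_j$ where $v\neq0$. If $w=p$, the same holds for $\cS=F_*\cL$ with $\phi_j=1$. We now treat both cases together and put $W=\cS_\KK$.

The sections
$$\xi_j=u^{-\alpha_j}F^*(u^{\alpha_j}\phi_j)=v^{\alpha_j-p}F^*(v^{p-\alpha_j}\phi_j)$$
form a basis of $F^*\cS$ on the whole punctured spectrum of $B$. So $F^*\cS$ extends from $\cX\setminus\{o\}$ to a bundle $\cG_0$ over $\cX$ having this basis at $o$. Let $\cG_j$ be the saturated subsheaf defined by the vanishing of the $(j-1)$-jets. We examine it at each point of the special fibre.

At $o$ we use $\theta=u\partial_u-v\partial_v$, which generates the relative tangent sheaf on the punctured spectrum. By Lemma \ref{vandermonde} the $\cG_j$ are subbundles, with an adapted basis \eqref{triangular}, and the map to the $(w-1)$-jets is an isomorphism on the punctured spectrum. At $y_3$ let $z$ be an equation of the section. Then $\cS$ has a basis consisting of the $z^{j+\eta_j}$ multiplied by units. The computation of Section \ref{orders}, carried out in $R[[z]]$, shows that the $\cG_j$ are subbundles and that $\cG_j/\cG_{j+1}\to\cL\otimes\Omega_{\cX/R}^{\otimes j}$ is $z^{\eta_j}$ times a unit. At all other points the map to the $(w-1)$-jets is an isomorphism, by Lemma \ref{sigma} if $w<p$ and trivially if $w=p$. Thus $\cG_j/\cG_{j+1}$ has degree $d_j$. \qed

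\section{Bundles which do not embed in a direct image}

\subsection{Statement of the result}

\begin{thm}\label{triple}
Assume that $(p,g,r,d)$ is not admissible, and let $X$ be the curve of Section \ref{curve}. Then there exist a stable bundle $V$ of rank $r$ and degree $d$ over $X'$, a non-zero subbundle $A\subset V$, and a semistable subbundle $K\subset F^*V$ such that
$$F^*A\subset K\qquad\text{and}\qquad\mu(K)>p\mu .$$
\end{thm}

This implies Theorem \ref{main} (3). Indeed, the triples $(V,A,K)$ with these properties and with fixed ranks and degrees form a stack of finite type over $\cM_g$. Its image is constructible and contains the generic point, so such a triple exists on a general curve over $k$. The subbundle $K$ destabilizes $F^*V$. If $Q$ is semistable with $\mu(Q)\leq p\mu$, then every map $F^*V\to Q$ vanishes on $K$, hence on $F^*A$. By adjunction every map $V\to F_*Q$ vanishes on $A$.

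We prove Theorem \ref{triple} separately in the two cases of Lemma \ref{cases}.

\subsection{The numerical data in case (I)}
Let $w$ be as in (I), and put $e=e_w$, $a=r-w$ and $\delta=d-e<a\mu$. Let $\ell_0$ be the unique integer for which $N=w\ell_0+w(w-1)(g-1)-pe$ satisfies $0\leq N<w$. Since
$$N=w(w-1)(g-1)-h_w-w(\ell-\ell_0),$$
we have $\ell_0\leq\ell$. The integers $d_j$ of \eqref{dj} are strictly increasing, their sum is $pe$, and $d_0=\ell_0<p\mu$. For $0\leq j\leq w$ put
$$\kappa_j=\frac{pd-d_0-\dots-d_{j-1}}{r-j}.$$
Then $\kappa_0=p\mu$ and $\kappa_w=p\delta/a<p\mu$. The difference $\kappa_{j+1}-\kappa_j$ has the sign of $\kappa_j-d_j$. So there is a smallest index $i\leq w-1$ with $d_i>\kappa_i$. It satisfies $i\geq1$ and
\begin{equation}\label{kappas}
p\mu<\kappa_1\leq\dots\leq\kappa_i .
\end{equation}
We put $J=\{i,\dots,w-1\}$ and $\kappa=\kappa_i=(p\delta+\sum_{j\in J}d_j)/(a+|J|)$.

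\begin{lem}\label{weights}
There exist $\beta_j,\beta'_j,m_j$, for $j\in J$, which satisfy the hypotheses of Proposition \ref{extension} and such that the $m_j$ are distinct and non-zero modulo $p$.
\end{lem}

\begin{proof}
Write $\kappa=n_0+\gamma$ with $n_0\in\ZZ$ and $0<\gamma\leq1$. Choose a rational number $\beta_i$ with $0<\beta_i<(d_i-\kappa)\gamma/(2g-2)$, and define
$$\beta_{j+1}=\beta_j+\gamma+\eta_j,\qquad\beta'_j=d_j-\kappa-\beta_j .$$
As $j$ increases, the ratios $\rho_j=(\beta_{j+1}-\beta_j)/(d_{j+1}-d_j)$ take values, in this order, among
$$\frac{\gamma}{2g-2}\leq\frac{\gamma}{2g-3}\leq\frac{\gamma+1}{2g-2}.$$
So they are non-decreasing and at most $1$. In particular the $\beta'_j$ are non-decreasing. By induction
$$\frac{\beta_j}{d_j-\kappa}<\frac{\beta_{j+1}}{d_{j+1}-\kappa}<\rho_j ,$$
because the middle term is the mediant of the outer ones. This proves (i), (ii) and $\beta'_j>0$.

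The positive number $\beta'_j+\beta_{j+1}=j(2g-2)+\ell_0-n_0$ is an integer. So (iii) defines strictly decreasing integers $m_j$, up to a common translation. As $|J|<p$, we can translate them so that none is divisible by $p$. It remains to prove that
$$s:=m_i-m_{w-1}=\sum_{j=i}^{w-2}\bigl(j(2g-2)+\ell_0-n_0\bigr)<p .$$
We may assume $w\geq3$, so that $p$ is odd. Put
$$D=\sum_{j=1}^{w-2}j(2g-2)=(w-1)(w-2)(g-1).$$
By \eqref{kappas} we have $n_0\geq\lfloor p\mu\rfloor\geq\ell\geq\ell_0$.

Suppose first that $n_0=\ell_0$. Then $\ell_0=\ell$ and $p\mu\notin\ZZ$. By \eqref{hbound},
$$w(w-1)(g-1)=h_w+N\leq p+2(w-1).$$
Hence $p\geq D\geq s$. Since $D$ is even and $p$ is odd, $p>s$.

Suppose next that $n_0>\ell_0$. Then
$$s\leq D-(w-2)=(w-2)\bigl((w-1)(g-1)-1\bigr).$$
The minimality of $w$ and \eqref{hbound} give $D<h_{w-1}\leq p+w-1$. So $D-(w-2)\leq p$, and we are done unless equality holds. As $p$ is prime, equality forces $w=3$ and $p=2g-3$. In that case
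$$6(g-1)-h_3\geq3(p+1)-(p+3)=2p\geq6,$$
so $\ell_0\leq\ell-2$. Therefore $s\leq2g-4<p$.
\end{proof}

\subsection{Proof of Theorem \ref{triple} in case (I)}
For $j\in J$ let $\alpha_j\in\{1,\dots,p-1\}$ be congruent to $-m_j$. Choose $\alpha_0,\dots,\alpha_{i-1}$ so that the conditions of Section \ref{setup5} hold. Let $W$, $f_j$, $\xi_j$ and $\cG_\bullet$ be given by Proposition \ref{exponents}. By \eqref{triangular}, the module $\cG_i\otimes B$ has a basis
$$\tilde\xi_j\in\xi_j+\sum_{j'<i}B\xi_{j'}\qquad(j\in J),$$
and this basis again satisfies \eqref{triangular}. We apply Proposition \ref{extension} to $\cG_i$ with this basis and with the numbers of Lemma \ref{weights}. It provides constants $c_j$ and $c'_s$.

Let $V$ be the regluing of $W\oplus\cO_{X'}^a$ over $X'$ defined by the first line of \eqref{gluing} and by
$$f_j^+=f_j^-\quad(j<i),\qquad f_j^+=f_j^--c_j\,u^{m_j+\alpha_j}\varepsilon_1^-\quad(j\in J).$$
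This is defined over $X'$ because $p$ divides $m_j+\alpha_j$. We obtain an extension
$$0\longrightarrow A\longrightarrow V\longrightarrow W\longrightarrow0$$
of rank $r$ and degree $d$. Let $K\subset F^*V$ be the preimage of $W_i\subset F^*W$. In $F^*V$ we have $\tilde\xi_j^+=\tilde\xi_j^--c_ju^{m_j}\varepsilon_1^-$ for $j\in J$. So $K$ is the bundle of Proposition \ref{extension}. It contains $F^*A$ and is semistable of slope $\kappa>p\mu$.

The extensions of the fixed bundle $W$ by bundles of rank $a$ and degree $\delta$ form an irreducible stack. On it, the semistability of $K$ and that of $A$ are non-empty open conditions. We may therefore assume that both hold. We claim that $V$ is then stable.

Let $V^\circ\subset V$ be a subbundle of rank $0<r^\circ<r$. Let $W^\circ$ be its image in $W$, and put $n=\min(i,\rk W^\circ)$. The image of $F^*V^\circ$ in $F^*V/K=F^*W/W_i$ is $F^*W^\circ/W^\circ_i$. By Section \ref{canfil} its non-zero graded pieces are subsheaves of the line bundles $W_j/W_{j+1}$ with $0\leq j<n$. So it has rank $n$ and degree at most
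$$d_0+\dots+d_{n-1}=pd-(r-n)\kappa_n .$$
If $n=i$, the semistability of $K$ gives
$$p\deg V^\circ\leq pd-(r-i)\kappa+(r^\circ-i)\kappa=pd-(r-r^\circ)\kappa<r^\circ p\mu .$$
If $n<i$, then $n=\rk W^\circ$ and $W_i^\circ=0$. By \eqref{kappas}, $W^\circ$ is then zero or of slope less than $\mu$. The same is true of $V^\circ\cap A$, since $A$ is semistable of slope less than $\mu$. In both cases $\mu(V^\circ)<\mu$. \qed

\subsection{Proof of Theorem \ref{triple} in case (II)}
Here $p=g=2$, $2\mu=\ell+1$ and $r\geq5$. Let $\cG$ be the direct sum of two line bundles over $\cX$ of degrees $d_1=\ell+2$ and $d_2=\ell+3$, with generators $\xi_1,\xi_2$ over $B$. Put $a=r-4$ and $\delta=d-(2\ell+3)=a\mu-1$. Then $\kappa=2\mu+\gamma$ with $\gamma=1/(r-2)$. Proposition \ref{extension} applies with a small $\beta_1>0$, with $\beta_2=\beta_1+\gamma$, and with $m_1-m_2=1$. We obtain a semistable extension
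$$0\longrightarrow F^*A\longrightarrow K\longrightarrow G\longrightarrow0$$
of slope $\kappa$, where $G$ has rank $2$ and degree $2\ell+5$. Deforming $A$, $G$ and the extension class, we may assume as before that $A$ and $G$ are also semistable.

Put $Q=G\otimes\Omega_X^{-1}$, of degree $2\ell+1$, and $W=F_*Q$. Then $W_1=G$. The projection $F^*W^*\to G^*$ gives by adjunction a map $W^*\to F_*(G^*)$. It is injective, since a horizontal linear form on $F^*W$ which vanishes on $W_1$ vanishes identically. Both sides have rank $4$ and degree $-(2\ell+3)$, so it is an isomorphism. By the projection formula, pull-back followed by restriction is a bijection
$$\Ext^1(W,A)\longrightarrow\Ext^1(G,F^*A).$$
Hence there is an extension $V$ of $W$ by $A$, of rank $r$ and degree $d$, such that $K$ is the kernel of $F^*V\to Q$.

Let $V^\circ\subset V$ be a subbundle of rank $0<r^\circ<r$, and let $n$ be the rank of the image of $F^*V^\circ$ in $Q$. If $n=0$, then $V^\circ\subset A$ and $\mu(V^\circ)<\mu$. If $n=2$, then
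$$2\deg V^\circ\leq\deg Q+(r^\circ-2)\kappa=2d-(r-r^\circ)\kappa<2r^\circ\mu .$$
If $n=1$, the image is a line bundle of degree at most $\ell$. The image of $V^\circ$ in $W$ lies in the direct image of this line bundle, so $r^\circ\leq a+2=r-2$. Then
$$2\deg V^\circ\leq\ell+(r^\circ-1)\kappa=2r^\circ\mu-1+\frac{r^\circ-1}{r-2}<2r^\circ\mu .$$
Thus $V$ is stable. This completes the proofs of Theorems \ref{triple} and \ref{main}. \qed

\section{Application to the loci of Frobenius-destabilized bundles}

\subsection{Proof of Theorem \ref{atlas}}
For $d=0$ we have $\ell=-1$, $e_w=1$ and $h_w=p+w$. The inequalities defining admissibility read $p>w((w-1)(g-1)-1)$. Their right side increases with $w$, so together they are equivalent to $p>P(r,g)$.

Assume that $(p,g,r,0)$ is admissible. By (S) the universal subsheaves are families of semistable Frobenius-destabilized bundles. So $\pi$ is a morphism, and its image is a closed subset of $\cJ(r)$. Let $V\in\cJ^s(r)$. As in \cite[Lemma 4.3.1]{JP}, there is a non-zero map from $F^*V$ to a stable bundle $Q$ of degree $-1$ and rank less than $r$. Indeed, take a subsheaf of $(F^*V)^*$ of positive degree and of minimal rank, shrink it to degree $1$, and dualize. By Section \ref{proof1} the adjoint map $V\to F_*Q$ is injective. So $V$ lies in the image of $\pi$.

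If $(p,g,r,0)$ is not admissible, the bundle $Q$ of Section \ref{proof2} has rank $r-1$ and degree $-1$. This gives a non-semistable member of $\QQuot(r-1,r,0)$. The last assertion is Theorem \ref{main} (3). \qed

\subsection{Other degrees and special curves}

\begin{rem}\label{gcd}
Let $n=\gcd(r,d)$. Then $e_w-w\mu\geq n/r$, so $h_w>pn/r$. Hence (E) and (S) hold on every curve as soon as $p\geq C(r,g)/n$. On the other hand, for $d=1$ we have $h_{r-1}\leq p/r+r-1$. So in degree $1$ both statements fail on a general curve for every prime $p\leq C(r,g)-r(r-1)$.
\end{rem}

Theorem \ref{main} decides (S), and also the conjunction of (E) and (S), on each individual curve. Our construction of counterexamples to (E) alone uses a degeneration, and so does not reach special curves.

\begin{ques}
If $(p,g,r,d)$ is not admissible, does (E) fail on every curve of genus $g$?
\end{ques}

\end{document}
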